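\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\sfh}{\mathsf h}
\newcommand{\sfu}{\mathsf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}

\title[Infinite conductivity without integrability]{Infinite conductivity without integrability for fermion chains with nodal interactions}
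\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a translation invariant, finite-range chain of interacting fermions has infinite Green--Kubo conductivity whenever its one-particle spectral function has an undamped pole with nonzero velocity at a single wave number. This holds at every positive temperature and every coupling, with no assumption on the rest of the spectrum. It establishes the divergence predicted by Wang, Ren, Gopalakrishnan and Vasseur for interactions with a simple node, the generic case, which their lower bound does not reach. We also prove that their chain has no local conservation laws except particle number and energy. Hence the absence of local conservation laws does not imply Ohm's law. As a further application, the three-band Emery model, with interaction on the copper sites, has infinite electrical and thermal conductivity on every cylinder of circumference at least five. A tool of independent interest is a representation of the thermal Liouvillian as a block Jacobi matrix with bounded hopping.
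\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Conduction in nonintegrable chains}

A lattice system with short-range interactions that conserves only energy and charge is expected to have finite conductivity at positive temperature \cite{CZP,RMP}. Wang, Ren, Gopalakrishnan and Vasseur \cite{WRGV} recently proposed exceptions. In their models one Bloch wave, whose wave number is called a \emph{node}, does not feel the interaction. The basic example is the spinless chain
\begin{equation}\label{eq:chain}
H=-\frac12\sum_x(c_x^*c_{x+1}+\hc)+W\sum_x(d_x^*d_xd_{x+1}^*d_{x+1}+\hc),
\end{equation}
where $d_x=(c_x+ic_{x+1})/\sqrt2$. For a node of order $n$, at infinite temperature, they derive a lower bound of order $T^{1-1/n}$ on the Green--Kubo integral up to time $T$. This bound does not diverge for a simple node, $n=1$, which is the generic case and the case of \eqref{eq:chain}. There the evidence for divergence is a Boltzmann equation and numerical simulation, and nonintegrability is inferred from level statistics.

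In this paper we prove both properties. The divergence follows from a criterion that applies to every translation invariant, finite-range fermion chain with conserved particle number.

We measure transport as follows. Let $\cA$ be the CAR algebra over $\ell^2(\Z;\C^m)$, with translations $\gamma_x$, subalgebras $\cA_I$ for $I\subset\Z$, and particle number $N=\sum_x n_x$. An element has \emph{charge} $p$ if the gauge transformation by $\theta$ multiplies it by $e^{ip\theta}$. It is \emph{neutral} if $p=0$, and \emph{local} if it lies in $\cA_I$ for a finite $I$. Let
\[
H=\sum_xh_x,\qquad h_x=\gamma_x(h),\qquad h=h^*\in\cA_{[0,r]}\ \text{neutral}.
\]
Write $\cL A=[H,A]$ and $\tau_t=e^{it\cL}$. For $0\le\beta<\infty$ and $\nu\in\R$, let $\omega$ be the infinite-volume limit of the Gibbs states with weights $e^{-\beta H_\Lambda+\nu N_\Lambda}$ on intervals $\Lambda$. By Araki's theorem \cite{Araki} and the Jordan--Wigner transformation, this limit exists, is translation invariant, and clusters exponentially.

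For $\lambda\in\R^2$, define a density and its current by
\begin{equation}\label{eq:current}
q_x=\lambda_1n_x+\lambda_2h_x,\qquad j_x=i\sum_{y<x\le z}[h_y,q_z],
\end{equation}
so that $i\cL q_x=j_x-j_{x+1}$. With $Y_x=\int_0^T\tau_t(j_x)\,dt$, the \textbf{Green--Kubo integral} is
\begin{equation}\label{eq:GK}
\cD_\lambda(T)=\lim_{L\to\infty}\frac1{2TL}\operatorname{Var}_\omega\Big(\sum_{x=1}^LY_x\Big)=\int_0^T\Big(1-\frac tT\Big)C_\lambda(t)\,dt,
\end{equation}
where $C_\lambda(t)=\operatorname{Re}\sum_x\big(\omega(\tau_t(j_x)j_0)-\omega(j_0)^2\big)$. The electrical conductivity is the limit of $\beta\,\cD_{(1,0)}(T)$ as $T\to\infty$. The thermal conductivity at zero particle current is the limit of $\beta^2\min_s\cD_{(s,1)}(T)$.

Rigorous lower bounds on $\cD_\lambda$ usually come from conserved quantities, through Mazur's inequality \cite{Mazur} or its extensions to quadratic charges \cite{Prosen,Doyon}. Proofs of superdiffusion in the Heisenberg chain use integrability; see \cite{Takasan} and the references there. Superdiffusion has been predicted for certain chaotic quantum circuits \cite{SDKH}, by a mechanism that requires discrete time. For one-particle operators, waves that are not scattered by disorder are a known source of transport \cite{DWP,JSS}. Huang, Wang, Ren and Fang \cite{HWRF} showed that crystal symmetry can enforce nodes, and predicted superdiffusion within the Drude approximation.

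\subsection{Nodal Hamiltonians and moving poles}

For a local $O$ of charge one, the spectral function is the family of positive measures $\mu_k$ given by
\begin{equation}\label{eq:mu}
\int e^{itE}\mu_k(dE)=\sum_xe^{-ikx}\,\omega\big(\{\gamma_x(O)^*,\tau_t(O)\}\big).
\end{equation}

\begin{definition}
The chain has a \emph{moving pole} at $(k_0,E_0)$ in the state $\omega$ if, for some such $O$ and some $v_0>0$,
\[
\liminf_{k\to k_0}\ \mu_k\big(\{E:|E-E_0|\le v_0|k-k_0|\}\big)<\mu_{k_0}(\{E_0\}).
\]
\end{definition}

Thus $\mu_{k_0}$ has an atom at $E_0$, and part of its weight moves away at first order in $k-k_0$. No atom is required for $k\ne k_0$.

\begin{definition}\label{def:nodal}
The Hamiltonian is \emph{nodal} at $(k_0,E_0)$ if $H=d\Gamma(\sfh)+\sum_x\gamma_x(\Phi)$, where the following hold.
\begin{enumerate}
\item The one-particle operator $\sfh$ is translation invariant and of finite range. Its symbol has a unit eigenvector $\sfu$ with $\sfh(k_0)\sfu=E_0\sfu$ and $v:=\langle\sfu,\sfh'(k_0)\sfu\rangle\ne0$.
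\item The interaction $\Phi$ is a neutral self-adjoint polynomial in operators $c(\phi)$, $c^*(\phi)$, where each $\phi$ is finitely supported and orthogonal to the wave $x\mapsto e^{ik_0x}\sfu$.
\end{enumerate}
\end{definition}

The chain \eqref{eq:chain} is nodal at $(\pi/2,0)$, with $\sfh(k)=-\cos k$ and $v=1$.

A second example is the Emery model \cite{Emery} of a copper-oxide layer, rolled into a cylinder. It has copper orbitals $d_{\bx s}$ at $\bx\in\Z\times(\Z/L_\perp\Z)$ and oxygen orbitals $p$ at the midpoints of the bonds, with spin $s$. Put $D^i_{\bx s}=p_{\bx+\mathbf e_i/2,s}-p_{\bx-\mathbf e_i/2,s}$ for $i=1,2$. Then
\begin{equation}\label{eq:emery}
\begin{split}
H={}&\varepsilon_dN_d+\varepsilon_pN_p+U\sum_{\bx}n^d_{\bx\uparrow}n^d_{\bx\downarrow}\\
&+\sum_{\bx,s}\big(t_{pd}\,d^*_{\bx s}(D^1_{\bx s}-D^2_{\bx s})+t_{pp}\,(D^1_{\bx s})^*D^2_{\bx s}+\hc\big),
\end{split}
\end{equation}
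with real parameters. We regard it as a chain with $m=6L_\perp$.

\subsection{Statement of the main results}

All statements hold for every $0\le\beta<\infty$ and $\nu\in\R$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If the chain has a moving pole at $(k_0,E_0)$, then
\[
\lim_{T\to\infty}\cD_\lambda(T)=\infty\qquad\text{whenever }\lambda_1+\lambda_2E_0\ne0,
\]
locally uniformly in such $\lambda$.
\item A Hamiltonian that is nodal at $(k_0,E_0)$ has a moving pole there.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:chain}
Let $H$ be the chain \eqref{eq:chain} with any real $W\ne0$.
\begin{enumerate}
\item Infinite conductivity: $\cD_{(1,0)}(T)\to\infty$ as $T\to\infty$.
\item Nonintegrability: If $q$ is local and neutral, and $Q=\sum_x\gamma_x(q)$ commutes with $H$, then $Q$ is a linear combination of $N$ and $H$, up to an additive constant.
\end{enumerate}
\end{thm}

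In part 2 we subtract from $q$ its vacuum expectation and regard $Q$ and $H$ as operators on states with finitely many particles. They commute there if $q$ satisfies a local continuity equation.

\begin{cor}\label{cor:emery}
Let $\beta>0$ and $t_{pp}\ne0$, and let the other parameters in \eqref{eq:emery} be arbitrary. The electrical conductivity along the cylinder is infinite if $L_\perp\ge3$. The thermal conductivity is also infinite if $L_\perp\ge5$.
\end{cor}

We know of no earlier finite-range Hamiltonian quantum chain for which both infinite conductivity and the absence of further local conservation laws have been proved.

\begin{remarks}\leavevmode
\begin{enumerate}
\item The divergence does not depend on the regularization. Write $C_\lambda(t)=\int\cos(Et)\,\varsigma(dE)$ with $\varsigma$ finite and positive. Then $\cD_\lambda(T)=\int(1-\cos ET)T^{-1}E^{-2}\,\varsigma(dE)$, which is at most a constant times the Abel mean $\int_0^\infty e^{-t/T}C_\lambda(t)\,dt$. Using the Kubo--Mori product instead multiplies $\varsigma$ by a continuous positive function equal to $1$ at $E=0$.

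\item The proof gives no rate. We do not prove the growth $T^{1/2}$ expected from kinetic theory for a simple node, nor that the Drude weight vanishes.

\item Theorem \ref{thm:main} also covers finite-range, translation invariant two-component models as in \cite{HWRF} on any cylinder whose allowed wave vectors include a node with nonzero axial velocity. The argument is not uniform in the cross section, so the limit $L_\perp\to\infty$ taken before $T\to\infty$ remains open.

\item Conversely, an Ohmic chain has no moving poles. This may be compared with the theorem of Narnhofer, Requardt and Thirring \cite{NRT} that thermal quasiparticles with a sharp dispersion law do not scatter.
\end{enumerate}
\end{remarks}

The difficulty at a simple node is the following. A commutator estimate shows that a wave packet of width $\ell$ at the node survives for a time of order $\ell$, and this gives only $\cD_\lambda\gtrsim1$. For divergence we must follow a packet of width $\epsilon T$ up to time $T$. On that scale it can mix with other undamped, possibly nonlocal, modes at $(k_0,E_0)$, whose existence we cannot exclude. We show that these modes can be approximated by local ones and that they carry the same charge. The last step uses the assumption of finite conductivity, and leads to a contradiction.

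Several ideas come from earlier work. Hydrodynamic projection at nonzero frequency and wave number is due to Ampelogiannis and Doyon \cite{AD}. Following the endpoint of an evolving operator is standard for random circuits \cite{KRPS,NVH}. Lemma \ref{lem:prop} adapts the proof of the adiabatic theorem without a gap \cite{AE}. Rigorous nonintegrability proofs for spin chains go back to Shiraishi \cite{Shiraishi}; ours is closer to the use of collision invariants in \cite{ZS}.

\section{The ingredients in the proof of infinite conductivity}

Section \ref{sec:basic} collects standard estimates. Section \ref{sec:jacobi} constructs the Jacobi matrix, and section \ref{sec:velocity} relates moving poles to a velocity operator. Sections \ref{sec:packets} and \ref{sec:local} describe the motion and the locality of wave packets. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $T\to\infty$, with all other data fixed, unless another limit is indicated.

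\subsection{Basic estimates}\label{sec:basic}

We write $\|A\|$ for the operator norm and $\|A\|_\omega^2=\omega(A^*A)$.

\smallskip\noindent
(E1) \emph{Araki's bound} \cite{Araki}. For local $A$ and all $s>0$, we have $\sum_ns^n\|\cL^nA\|/n!<\infty$. The same bound holds uniformly for the finite-volume generators. The short proof is recalled in Appendix \ref{app:gibbs}.

\smallskip\noindent
(E2) \emph{The Lieb--Robinson bound} \cite{NSY}. There are constants $c_0,C$ such that, for $A\in\cA_I$ with $I$ a finite interval, $\tau_t(A)$ is within $C|I|\,\|A\|e^{c_0|t|-\ell}$ of the evolution of $A$ under the Hamiltonian restricted to the $\ell$-neighborhood of $I$.

\smallskip\noindent
(E3) \emph{The KMS condition} \cite[section 5.3]{BR}. For local $A$ of charge $p$, let $\sigma_s(A)=e^{-s\nu p}\sum_n(s\beta)^n\cL^nA/n!$. Then $\sigma_s(A)^*=\sigma_{-s}(A^*)$, and for all $B\in\cA$,
\[
\omega(BA)=\omega(\sigma_1(A)B),\qquad \|BA\|_\omega\le\|\sigma_{1/2}(A)\|\,\|B\|_\omega .
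\]
These relations also hold with $A$ replaced by $\sigma_s(A)$.

\smallskip\noindent
(E4) \emph{Bogoliubov's inequality} \cite{DLS}. If $X=X^*$ is local and neutral, and $G\in\cA$, then
\[
|\omega([X,G])|^2\le\beta\,\|G\|^2\,\omega([X,\cL X]).
\]

\smallskip\noindent
(E5) If the elements $R_x\in\cA_{x+I}$ are odd, with $I$ a finite interval, then $\|\sum_xR_x\|^2\le4|I|\sum_x\|R_x\|^2$. This follows from $\|A\|^2\le\|\{A^*,A\}\|$, because odd elements with disjoint supports anticommute.

\subsection{The Liouvillian as a block Jacobi matrix}\label{sec:jacobi}

Let $\cH$ be the Hilbert space completion of the elements of charge one with respect to
\[
\langle A,B\rangle=\omega(A^*B+BA^*),\qquad\|A\|_2^2=\langle A,A\rangle\le2\|A\|^2 .
\]
The groups $\gamma_x$ and $\tau_t$ are unitary on $\cH$, and we denote the self-adjoint generator of $\tau_t$ again by $\cL$. Let $\cH_I$ be the closed span of the local elements of charge one supported in $I$. The reason for using the anticommutator is that
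\begin{equation}\label{eq:orth}
\cH_I\perp\cH_{I'}\qquad\text{if }I\cap I'=\emptyset .
\end{equation}

Let $P_x$ be the orthogonal projection onto $\cH_{[x,\infty)}$, and set $\Delta_x=P_x-P_{x+1}$ and $\cK=\Ran\Delta_0$. By \eqref{eq:orth}, an element supported in a finite interval $I$ lies in the range of $\sum_{x\in I}\Delta_x$. Hence $\sum_x\Delta_x=1$, and the components $\psi(x)=\gamma_{-x}\Delta_x\psi$ identify $\cH$ with $\ell^2(\Z;\cK)$. One may think of $x$ as the left endpoint of the operator.

\begin{lemma}\label{lem:jacobi}
There are a self-adjoint operator $\cL_0$ on $\cK$ and bounded operators $J_n=J_{-n}^*$ such that
\[
(\cL\psi)(x)=\cL_0\psi(x)+\sum_{0<|n|\le r}J_n\psi(x-n).
\]
\end{lemma}

\begin{proof}
Let $w_x=\sum_{y=x-r}^{x-1}h_y$. By (E3), the map $\cC_x=[w_x,\cdot\,]$ is bounded on $\cH$. Deleting $w_x$ from $H$ decouples $[x,\infty)$ from its complement. The decoupled dynamics is given by the same Dyson series on $\cA$ and on $\cH$. Therefore the group $e^{it(\cL-\cC_x)}$ preserves $\Ran P_x$, and
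\[
\|(1-P_x)e^{it\cL}P_x\|=O(|t|)\qquad(t\to0).
\]
Taking adjoints gives $\|[e^{it\cL},P_x]\|=O(|t|)$. So $P_x$ preserves the domain of $\cL$, and on this domain
\[
(1-P_x)\cL P_x=(1-P_x)\cC_xP_x .
\]
The operator $\cC_xP_x$ has range in $\Ran P_{x-r}$. Thus $\Delta_y\cL\Delta_x$ is bounded for $y<x$ and zero for $y<x-r$. Symmetry of $\cL$ gives the corresponding statements for $y>x$.

By translation invariance, these off-diagonal blocks form a bounded self-adjoint operator of the stated form. After subtracting it from $\cL$, we are left with a self-adjoint operator that is reduced by every $\Delta_x$ and commutes with translations. This operator defines $\cL_0$.
\end{proof}

Under the Fourier transform $\hat\psi(k)=\sum_xe^{-ikx}\psi(x)$, the operator $\cL$ has the fibers
\[
\cL(k)=\cL_0+\sum_ne^{-ikn}J_n .
\]
For local $O$, the function $\hat O(k)$ is a trigonometric polynomial, and $\cL(k)\hat O(k)=\widehat{\cL O}(k)$. Also $\|\hat O(k)\|\le|I|^{1/2}\|O\|_2$ if $O$ is supported in the interval $I$. For local $O$ and $O'$,
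\begin{equation}\label{eq:gram}
\langle\hat O(k),e^{it\cL(k)}\hat O'(k)\rangle=\sum_xe^{-ikx}\langle\gamma_xO,\tau_tO'\rangle .
\end{equation}
This holds for every $k$, since both sides are continuous. In particular, $\mu_k$ is the spectral measure of $\cL(k)$ in the vector $\hat O(k)$.

\subsection{The velocity operator}\label{sec:velocity}

Fix $(k_0,E_0)$. Let $M=\cL(k_0)-E_0$, and let $\Pi$ be the orthogonal projection onto $\ker M$. Let $\cL'$ be the derivative of $\cL(k)$ at $k_0$. The \emph{velocity operator}
\[
V=\Pi\,\cL'\,\Pi
\]
is bounded and self-adjoint.

Let $\cK_0$ be the closure of the space of vectors $\hat O(k_0)$ with $O$ local, and put $\cQ=\cK_0\cap\ker M$. These vectors form an $M$-invariant space and, by (E1), they are entire vectors for $M$. Hence $\cK_0$ reduces $M$, and by Nelson's theorem they form a core for the restriction. It follows that $\Pi\cK_0=\cQ$, and that for every $\xi\in\cQ$ there are local $O_n$ with
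\begin{equation}\label{eq:core}
\hat O_n(k_0)\to\xi,\qquad M\hat O_n(k_0)\to0 .
\end{equation}

\begin{lemma}\label{lem:pole}
If there is a moving pole at $(k_0,E_0)$, then $V\hat O(k_0)\ne0$ for some local $O$.
\end{lemma}

\begin{proof}
Take $O$ and $v_0$ from the definition, and let $u=\Pi\hat O(k_0)$. Then $\mu_{k_0}(\{E_0\})=\|u\|^2$. Suppose that $Vu=0$. Then $\cL'u\in\overline{\Ran M}$, so for any $\eta>0$ there is $\zeta$ with $\|\cL'u+M\zeta\|\le\eta$. As $\delta\to0$,
\[
\|(\cL(k_0+\delta)-E_0)(u+\delta\zeta)\|\le\eta|\delta|+O(\delta^2).
\]
Let $\Pi_\delta$ be the spectral projection of $\cL(k_0+\delta)$ for $|E-E_0|\le v_0|\delta|$. The estimate gives $\limsup\|(1-\Pi_\delta)u\|\le\eta/v_0$. Since $\eta$ is arbitrary, $\Pi_\delta u\to u$. Therefore
\[
\|u\|^2=\lim\langle\Pi_\delta u,\hat O(k_0+\delta)\rangle\le\|u\|\liminf\|\Pi_\delta\hat O(k_0+\delta)\| .
\]
This contradicts the definition of a moving pole.
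\end{proof}

\subsection{Propagation of wave packets}\label{sec:packets}

For a piecewise continuous $\Psi:\R\to\cK$ of compact support, define $\cW\Psi\in\cH$ by
\[
(\cW\Psi)(x)=T^{-1/2}e^{ik_0x}\Psi(x/T).
\]
Then $\langle\cW\Psi,\cW\Psi'\rangle\to\langle\Psi,\Psi'\rangle_{L^2(\R;\cK)}$. For a local $O$ of charge one and $\varphi\in C_c^\infty(\R)$, define the local element
\[
O[\varphi]=T^{-1/2}\sum_xe^{ik_0x}\varphi(x/T)\gamma_x(O).
\]
Comparing components gives
\begin{equation}\label{eq:localpacket}
\|O[\varphi]-\cW(\varphi\hat O(k_0))\|_2=O(1/T).
\end{equation}
By (E1) and (E5), for each real $s$ there is a constant $C_{O,s}$, independent of $\varphi$, such that
\begin{equation}\label{eq:opnorm}
\limsup_{T\to\infty}\|\sigma_s(O[\varphi])\|\le C_{O,s}\|\varphi\|_{L^2}.
\end{equation}
Let $\cU_s=e^{-isT(\cL-E_0)}$ and $\cU=\cU_1=e^{iTE_0}\tau_{-T}$.

\begin{lemma}\label{lem:prop}
Let $u\in\ker M$ and $\varphi\in C_c^\infty(\R)$, and set $\Psi(y)=\varphi(y-V)u$. Then $\cU\,\cW(\varphi u)=\cW\Psi+o(1)$ in $\cH$.
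\end{lemma}

\begin{proof}
Let $\Theta$ be smooth and compactly supported, and suppose that it takes values in $\ker M$ or is a scalar function times a vector in the domain of $M$. Lemma \ref{lem:jacobi} and Taylor's formula give
\begin{equation}\label{eq:taylor}
(\cL-E_0)\cW\Theta=\cW(M\Theta)-\frac iT\cW(\cL'\partial_y\Theta)+O(T^{-2}).
\end{equation}
Set $\Psi_s(y)=\varphi(y-sV)u$. Then $M\Psi_s=0$ and $\partial_s\Psi_s=-V\partial_y\Psi_s$. Hence, uniformly for $0\le s\le1$,
\[
\frac d{ds}\,\cU_{-s}\cW\Psi_s=\cU_{-s}\cW\big((1-\Pi)\cL'\partial_y\Psi_s\big)+O(1/T).
\]
The function $(1-\Pi)\cL'\partial_y\Psi_s(y)$ is continuous, compactly supported in $y$, and takes values in $\overline{\Ran M}$. It is therefore a uniform limit of finite sums of functions $\theta_s(y)M\zeta$, where $\theta_s(y)$ is smooth, scalar, and supported in a fixed compact set. For each such term, \eqref{eq:taylor} gives
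\[
\cU_{-s}\cW(\theta_sM\zeta)=\frac1{iT}\frac d{ds}\,\cU_{-s}\cW(\theta_s\zeta)+O(1/T).
\]
Its integral over $0\le s\le1$ is thus $O(1/T)$. It follows that $\cU_{-1}\cW\Psi_1-\cW\Psi_0\to0$.
\end{proof}

\subsection{Locality of the undamped modes}\label{sec:local}

A packet with a sharp left endpoint could still extend far to the right. We exclude this by showing that its right endpoint moves in the same way. We need the following property of one-dimensional Gibbs states, which is proved in Appendix \ref{app:gibbs}.

\begin{lemma}\label{lem:trunc}
There is a constant $C$ such that, for all $x<x'$ and $\psi\in\cH_{[x,\infty)}$,
\[
\dist(\psi,\cH_{[x,x')})\le C\dist(\psi,\cH_{(-\infty,x')}).
\]
\end{lemma}

\begin{lemma}\label{lem:inv}
The space $\cQ$ is invariant under $V$.
\end{lemma}

\begin{proof}
1. Repeat the preceding constructions with the projections $P_x^-$ onto $\cH_{(-\infty,x)}$, taking $\Delta_x^-=P^-_{x+1}-P^-_x$. We mark the resulting objects with a minus sign. Formula \eqref{eq:gram} has the same right side in both constructions. Hence $\hat O(k_0)\mapsto\hat O^-(k_0)$ extends to an isometry $u\mapsto u^-$ on $\cK_0$, which satisfies
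\[
\langle u,e^{itM}u\rangle=\langle u^-,e^{itM^-}u^-\rangle .
\]
In particular, $u\in\cQ$ implies $u^-\in\ker M^-$. Approximating $u$ by vectors $\hat O(k_0)$ and using \eqref{eq:localpacket}, we find $\cW(\varphi u)=\cW^-(\varphi u^-)+o(1)$.

Fix $u\in\cQ$. Put $\Psi(y)=\varphi(y-V)u$ and $\Psi^-(y)=\varphi(y-V^-)u^-$. Applying Lemma \ref{lem:prop} in both constructions gives
\begin{equation}\label{eq:twosided}
\psi:=\cW\Psi=\cW^-\Psi^-+o(1).
\end{equation}
Pair this with $\cW(\theta u)=\cW^-(\theta u^-)+o(1)$ for arbitrary $\theta\in C_c^\infty(\R)$. We obtain
\[
\langle u,\varphi(y-V)u\rangle=\langle u^-,\varphi(y-V^-)u^-\rangle
\]
for all $y$ and $\varphi$. So the spectral measures of $V$ in $u$ and of $V^-$ in $u^-$ agree. Consequently $\|\Psi(y)\|=\|\Psi^-(y)\|$ for all $y$.

2. Fix $y\in\R$ and let $x=\lceil yT\rceil$. By \eqref{eq:twosided},
\[
\|P_x\psi\|_2^2+\|P_x^-\psi\|_2^2\to\int_y^\infty\|\Psi\|^2+\int_{-\infty}^y\|\Psi^-\|^2=\lim\|\psi\|_2^2 .
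\]
The two projections have orthogonal ranges, by \eqref{eq:orth}. Thus $(1-P_x)\psi=P_x^-\psi+o(1)$. Apply this also to $x'=\lceil(y+\eta)T\rceil$, with $\eta>0$, and subtract. We see that $(P_x-P_{x'})\psi$ is within $o(1)$ of $\cH_{(-\infty,x')}$.

3. Let $I=[x,x')$, and let $\Xi=\cW(1_{[y,y+\eta)}\Psi(y))$ be the packet with constant profile $\Psi(y)$ on $I$. Since $\Psi$ is Lipschitz, $\Xi$ differs from $(P_x-P_{x'})\psi$ by at most $C\eta^{3/2}+o(1)$. By Lemma \ref{lem:trunc}, there is $A\in\cA_I$ of charge one with
\[
\|A-\Xi\|_2\le C\eta^{3/2}+o(1),
\]
where $C$ is independent of $\eta$. Both $A$ and $\Xi$ have components only in $I$, and $\hat\Xi(k_0)=T^{-1/2}|I|\Psi(y)$. The Cauchy--Schwarz inequality gives
\[
\big\|T^{1/2}|I|^{-1}\hat A(k_0)-\Psi(y)\big\|\le(T/|I|)^{1/2}\|A-\Xi\|_2\le C\eta+o(1).
\]
Since $\eta$ is arbitrary, $\Psi(y)\in\cK_0$. Finally, choose $\varphi$ with $\varphi(-s)=s$ for $|s|\le\|V\|$. Then $Vu=\Psi(0)\in\cK_0\cap\ker M=\cQ$.
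\end{proof}

\section{Proof of the main theorem: Divergence of the Green--Kubo integral}

Assume that there is a moving pole at $(k_0,E_0)$ and that part 1 of Theorem \ref{thm:main} fails. Then there are a sequence $T\to\infty$ and a convergent sequence $\lambda=\lambda(T)$ such that
\begin{equation}\label{eq:hyp}
\cD_\lambda(T)\le D<\infty,\qquad\lambda_1+\lambda_2E_0\to\lambda_*\ne0 .
\end{equation}
All limits below are taken along this sequence.

By Lemma \ref{lem:pole}, we can fix a local $O$ such that $u=\Pi\hat O(k_0)\in\cQ$ satisfies $Vu\ne0$. Let $0<\epsilon<1$, and choose $\varphi\in C_c^\infty(-\epsilon,\epsilon)$ with $\|\varphi\|_{L^2}=1$. Define
\[
a=O[\varphi],\qquad b=\frac1T\sum_x[Y_x,a].
\]
The sum converges in norm by (E2). The element $b$ measures how the creation of the packet $a$ changes the time-averaged current. We estimate it from above using \eqref{eq:hyp}, and then compute one of its matrix elements.

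\begin{lemma}\label{lem:response}
Let $\rho\ge\epsilon$. Let $B=B_T$ have charge one and support in $[-2\rho T,2\rho T]$, with $\|B\|=O(T)$. Then
\[
|\langle B,b\rangle|\le C_1\sqrt{\rho D}\,\|B\|_2+o(1),
\]
where $C_1$ depends only on $H,\beta,\nu$ and $O$.
\end{lemma}

\begin{proof}
Set $F=B\sigma_1(a)^*-a^*B$. By (E3),
\begin{equation}\label{eq:dual}
\omega(F^*G)=\omega(B^*[G,a])\qquad(G\in\cA),
\end{equation}
and
\[
\|F\|_\omega\le(\|\sigma_{1/2}(a)\|+\|a\|)\|B\|_\omega .
\]
By \eqref{eq:opnorm}, the prefactor is bounded for large $T$ by a constant independent of $\varphi$. Identity \eqref{eq:dual} shows that $\omega(F)=0$ and that $\sum_x\omega(F^*Y_x)=T\omega(B^*b)$.

Apply the Cauchy--Schwarz inequality to $\sum_{x=1}^L\gamma_x(F)$ and $\sum_{x=1}^L(Y_x-\omega(Y_x))$. Dividing by $L$ and letting $L\to\infty$, we obtain
\begin{equation}\label{eq:CS}
T^2|\omega(B^*b)|^2\le2T\,\cD_\lambda(T)\sum_x|\omega(F^*\gamma_xF)| .
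\end{equation}
For large $T$, the terms with $|x|\le5\rho T$ contribute at most $11\rho T\|F\|_\omega^2$ to the sum.

Let $|x|>5\rho T$. For large $T$, the packet $a$ is supported in $[-2\rho T,2\rho T]$. Truncate the series for $\sigma_1(a)$ in (E3) to the terms with $rn<|x|/5$. This replaces $\gamma_xF$ by an even element whose support is disjoint from that of $a$, and which therefore commutes with $a$. By (E1) and (E5), the error is at most $C\|B\|e^{-|x|}$. So \eqref{eq:dual} gives
\[
|\omega(F^*\gamma_xF)|\le C\|B\|^2e^{-|x|},
\]
and these terms sum to $o(1)$. Inserting both estimates in \eqref{eq:CS} proves the required bound for $\omega(B^*b)$.

The other half of $\langle B,b\rangle$ is $\omega(bB^*)=\overline{\omega(Bb^*)}$, and $b^*=-T^{-1}\sum_x[Y_x,a^*]$. It is bounded by the same argument, applied to $a^*$ and $B^*$.
\end{proof}

We use this lemma twice. First, let $\rho_0=c_0+\|V\|+3$. By (E2),
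\begin{equation}\label{eq:tail}
\sum_{|x|>\rho_0T}\|[Y_x,a]\|=o(1).
\end{equation}
Applying (E2) to the remaining terms, we find that $b=B+o(1)$ in operator norm, for some $B$ as in the lemma with $\rho=\rho_0$. The lemma gives $\|B\|_2^2\le C\|B\|_2+o(1)$. Therefore
\begin{equation}\label{eq:bbounded}
\|b\|_2=O(1).
\end{equation}
Second, take $\rho=\epsilon$ and $B=O'[\varphi]$, with $O'$ local. By \eqref{eq:localpacket}, \eqref{eq:bbounded} and the density of the vectors $\hat O'(k_0)$ in $\cK_0$,
\begin{equation}\label{eq:upper}
\limsup|\langle\cW(\varphi u'),b\rangle|\le C_1\sqrt{\epsilon D}\,\|u'\|\qquad(u'\in\cK_0).
\end{equation}

To compute the left side, we introduce a truncated dipole moment. Fix a real $g\in C_c^\infty(\R)$ with $g(y)=y$ for $|y|\le\rho_0+1$, and let
\[
X=\sum_xg(x/T)q_x,\qquad g_x=g(x/T)-g((x-1)/T).
\]
The continuity equation gives $i\cL X=\sum_xg_xj_x$, and so $\tau_T(X)-X=\sum_xg_xY_x$. Here $g_x=1/T$ for $|x|\le\rho_0T$. By \eqref{eq:tail},
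\begin{equation}\label{eq:dipole}
b=[\tau_T(X)-X,a]+o(1)
\end{equation}
in operator norm. The next lemma says that every mode in $\cQ$ carries the amount $\lambda_*$ of the conserved quantity $\sum_xq_x$.

\begin{lemma}\label{lem:ward}
Let $A=A_T$ have charge one, with $\|A\|$ and $\|[X,A]\|_2$ bounded. Then, for every $\Psi\in C_c(\R;\cQ)$,
\[
\langle\cW\Psi,[X,A]\rangle=\lambda_*\langle\cW(g\Psi),A\rangle+o(1).
\]
\end{lemma}

\begin{proof}
Let $\chi=O'[\theta]$ with $O'$ local and $\theta\in C_c^\infty(\R)$. Since $g$ is Lipschitz, $[X,\gamma_xO']$ differs from $g(x/T)\gamma_x(\lambda_1O'+\lambda_2\cL O')$ by an odd element of norm $O(1/T)$ supported near $x$. By (E5) and \eqref{eq:localpacket},
\begin{equation}\label{eq:Xchi}
[X,\chi]=\cW\big(g\theta\,(\lambda_*+\lambda_2M)\hat O'(k_0)\big)+o(1)\quad\text{in }\cH .
\end{equation}

In the same way, $\omega([X,j_x])=O(1/T)$ uniformly in $x$, because $[N,j_x]=0$ and $\omega(\cL j_x)=0$. Since $\sum_x|g_x|=O(1)$, it follows that $\omega([X,\cL X])=O(1/T)$. The operator norm of $\chi$ is bounded, by \eqref{eq:opnorm}. Hence (E4) yields
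\begin{equation}\label{eq:sym}
\langle\chi,[X,A]\rangle-\langle[X,\chi],A\rangle=\omega\big([X,\{\chi^*,A\}]\big)=O(T^{-1/2}).
\end{equation}

Now approximate $\Psi$ in $L^2$ by finite sums of functions $\theta\xi$ with $\xi\in\cQ$. Approximate each $\xi$ as in \eqref{eq:core}, and apply \eqref{eq:Xchi} and \eqref{eq:sym}. In the limit $T\to\infty$, the approximation errors are multiplied only by the bounded quantities $\|[X,A]\|_2$ and $\|A\|_2$. They can therefore be made arbitrarily small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Part 1]
Applying $\cU$ to \eqref{eq:dipole} gives
\begin{equation}\label{eq:Ub}
\cU b=[X,\cU a]-\cU[X,a]+o(1).
\end{equation}
By \eqref{eq:Xchi}, $\|[X,a]\|_2$ is bounded. By \eqref{eq:bbounded} and \eqref{eq:Ub}, so is $\|[X,\cU a]\|_2$. Also $\|\cU a\|=\|a\|$ is bounded. Thus Lemma \ref{lem:ward} applies to both $A=a$ and $A=\cU a$.

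Let $u'=Vu$ and $\Psi(y)=\varphi(y-V)u'$. By Lemma \ref{lem:inv}, $u'\in\cQ$ and $\Psi$ takes values in $\cQ$. Moreover, $g(y)=y$ on the supports of $\Psi$ and $\varphi$. Put $\varphi_1(y)=y\varphi(y)$. From \eqref{eq:Ub} and Lemmas \ref{lem:prop} and \ref{lem:ward},
\begin{align*}
\langle\cW(\varphi u'),b\rangle&=\langle\cW\Psi,[X,\cU a]\rangle-\langle\cW(\varphi u'),[X,a]\rangle+o(1)\\
&=\lambda_*\langle\cW(y\Psi),\cU a\rangle-\lambda_*\langle\cW(\varphi_1u'),a\rangle+o(1).
\end{align*}
We have $y\Psi(y)=\varphi_1(y-V)u'+\varphi(y-V)Vu'$. So Lemma \ref{lem:prop} also gives
\[
\cW(y\Psi)=\cU\,\cW(\varphi_1u'+\varphi Vu')+o(1).
\]
The terms containing $\varphi_1$ cancel, and by \eqref{eq:localpacket},
\[
\lim\langle\cW(\varphi u'),b\rangle=\lambda_*\langle Vu',\hat O(k_0)\rangle=\lambda_*\|Vu\|^2 .
\]
Comparing with \eqref{eq:upper}, we arrive at
\[
|\lambda_*|\,\|Vu\|\le C_1\sqrt{\epsilon D}.
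\]
The left side is positive, and neither it nor $C_1$ depends on $\epsilon$. Letting $\epsilon\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Part 2]
Take $O=c^*(\delta_0\otimes\sfu)$, so that every $\mu_k$ is a probability measure. Let $\delta=k-k_0\to0$. We split $(\cL(k)-E_0)\hat O(k)$ into its quadratic and interaction parts.

For finitely supported $f,f'$ we have $\langle c^*(f),c^*(f')\rangle=\langle f,f'\rangle$. By \eqref{eq:gram}, the quadratic part has norm $|(\sfh(k)-E_0)\sfu|=O(\delta)$, and its inner product with $\hat O(k)$ is $v\delta+O(\delta^2)$.

Let $\psi_k(x)=e^{ikx}\sfu$, cut off outside an interval containing the supports of all the functions $\phi$ in Definition \ref{def:nodal}. The interaction part is $\hat R_k(k)$, where $R_k=[\Phi,c^*(\psi_k)]$. Its inner product with $\hat O(k)$ is $\omega(\{c(\psi_k),R_k\})$. Now $\langle\phi,\psi_k\rangle=O(\delta)$ for each $\phi$. Hence $R_k$ is an odd polynomial in the operators $c(\phi),c^*(\phi)$ with coefficients $O(\delta)$, and $\{c(\psi_k),R_k\}=O(\delta^2)$. Altogether,
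\[
\int(E-E_0)\,d\mu_k=v\delta+O(\delta^2),\qquad\int(E-E_0)^2\,d\mu_k=O(\delta^2).
\]
In particular, $\mu_{k_0}(\{E_0\})=1$. Suppose that the mass of $\{|E-E_0|\le|v\delta|/2\}$ tended to one. By the Cauchy--Schwarz inequality, the first moment would then have modulus at most $|v\delta|/2+o(\delta)$. This is impossible because $v\ne0$.
\end{proof}

\subsection{Proof of the applications}

Part 1 of Theorem \ref{thm:chain} is a special case of Theorem \ref{thm:main}. Part 2 is proved in Appendix \ref{app:nonint}.

\begin{proof}[Proof of Corollary \ref{cor:emery}]
Fix a spin and $\kappa\in(2\pi/L_\perp)\Z$. Let $\psi_k$ vanish on the copper sites and equal $e^{i(kz_1+\kappa z_2)}$ at each oxygen site $(z_1,z_2)$. The one-particle operators $D^1$ and $D^2$ map $\psi_k$ to the same plane wave on the copper lattice, multiplied by $2i\sin(k/2)$ and $2i\sin(\kappa/2)$ respectively. It follows that $\psi_k$ is an eigenfunction of the oxygen block of $\sfh$, with eigenvalue
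\[
\varepsilon_p+4t_{pp}\sin(k/2)\sin(\kappa/2).
\]
This number is also the Rayleigh quotient of $\sfh(k)$ in the corresponding Bloch vector.

For $k=\kappa$ we have $(D^1-D^2)\psi_k=0$. So $\psi_\kappa$ is an eigenfunction of $\sfh$, and it is orthogonal to every copper orbital. Differentiating the Rayleigh quotient at this eigenvector gives
\[
E_0=\varepsilon_p+4t_{pp}\sin^2(\kappa/2),\qquad v=t_{pp}\sin\kappa .
\]
Thus $H$ is nodal at $(\kappa,E_0)$ whenever $0<\kappa<\pi$. Such a $\kappa$ exists if $L_\perp\ge3$, which proves the first claim.

If $L_\perp\ge5$, there are two such values of $\kappa$, with different energies. Every $\lambda\ne0$ satisfies the hypothesis of Theorem \ref{thm:main} for at least one of them. By compactness, $\min_{|\lambda|=1}\cD_\lambda(T)\to\infty$. Since $\cD_\lambda$ is quadratic in $\lambda$, this implies $\min_s\cD_{(s,1)}(T)\to\infty$.
\end{proof}

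\appendix

\section{Proof of the absence of local conservation laws}\label{app:nonint}

We prove part 2 of Theorem \ref{thm:chain}. Since $\{d_x,d_{x+1}^*\}=i/2$, normal ordering of \eqref{eq:chain} gives
\[
H=d\Gamma(e)+2W\sum_xB_x^*B_x,\qquad B_x=d_{x+1}d_x,
\]
with the dispersion
\[
e(k)=\sum_je_je^{ijk}=\frac W2-\cos k-W\sin k-\frac W2\cos2k .
\]
The coefficients $e_{\pm1}=-(1\mp iW)/2$ and $e_{\pm2}=-W/4$ are nonzero.

Write $Q=\sum_{n\ge1}Q_n$, where $Q_n$ collects the normal-ordered monomials with $n$ creation operators. Then $Q_1=d\Gamma(\alpha)$ for a trigonometric polynomial $\alpha(k)=\sum_j\alpha_je^{ijk}$. After subtracting multiples of $H$ and $N$, we may assume that $\alpha_0=\alpha_2=0$. We must show that $Q=0$.

\subsection{Two-particle collisions}

In each particle sector, the matrices of $H$ and $Q$ have finitely many nonzero entries in each row and column. They therefore act, and commute, on wave functions of arbitrary growth. Consider the two-particle functions
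\[
e^{iP(x_1+x_2)}f(x_2-x_1),
\]
where $P$ is real and $f$ is odd on $\Z$. Let $Sf(y)=\frac12(f(y+1)+f(y-1))$. On $f$, the operator $d\Gamma(\alpha)$ acts as $\mathsf a_P(S)$, where
\[
\mathsf a_P(c)=2\alpha_0+2\sum_{j\ge1}A_j(P)T_j(c),\qquad A_j(P)=\alpha_je^{ijP}+\alpha_{-j}e^{-ijP},
\]
and $T_j$ is the Chebyshev polynomial. Define $\mathsf e_P$ and $E_j(P)$ in the same way from $e$. The function $Q_2f$ is finitely supported. From $2B_x=c_{x+1}c_x+ic_{x+2}c_x-c_{x+2}c_{x+1}$ we compute
\[
Hf=\mathsf e_P(S)f+\frac W2\,\ell(f)\,w,\qquad\ell(f)=f(2)-2\sin P\,f(1),
\]
where $w$ is the finitely supported odd function with $\sum_yw(y)f(y)=2\ell(f)$ for all odd $f$.

Let $s_c$ be the odd solution of $Ss_c=c\,s_c$ with $s_c(1)=1$. Then $\ell(s_c)=2(c-\sin P)$. Assume that $E_2(P)\ne0$, and choose $c,c'\ne\sin P$ with
\[
c+c'=-\frac{E_1(P)}{2E_2(P)} .
\]
Then $z:=\mathsf e_P(c)=\mathsf e_P(c')$, and $f_0=\ell(s_{c'})s_c-\ell(s_c)s_{c'}$ solves $Hf_0=zf_0$. Since $Q$ commutes with $H$, the function
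\[
f=(Q-\mathsf a_P(c'))f_0=\vartheta s_c+f_1,\qquad\vartheta=\ell(s_{c'})\big(\mathsf a_P(c)-\mathsf a_P(c')\big),
\]
is another solution. Here $f_1$ is finitely supported. The equation for $f$ reads
\[
(\mathsf e_P(S)-z)f_1+\frac W2\,\ell(f)\,w=0 .
\]
Summing against $s_{c'}$ removes the first term and gives $\ell(f)=0$. Then $f_1$ is a finitely supported solution of a nontrivial difference equation with constant coefficients, so $f_1=0$. Hence $\vartheta\,\ell(s_c)=0$, and $\mathsf a_P(c)=\mathsf a_P(c')$. We have shown that the polynomial $\mathsf a_P$ is symmetric about the point $-E_1/(4E_2)$.

Suppose that $\alpha\ne0$, and let $n\ge1$ be its degree. For all but finitely many $P$ modulo $2\pi$, the polynomial $\mathsf a_P$ has degree $n$. By the symmetry, $n$ is even and the mean of the roots is $-E_1/(4E_2)$. The two leading coefficients of $\mathsf a_P$ are $2^nA_n$ and $2^{n-1}A_{n-1}$. Therefore, identically in $P$,
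\begin{equation}\label{eq:collision}
2E_2A_{n-1}=nE_1A_n .
\end{equation}

If $n\ge4$, the frequencies $\pm(n-1)$ do not occur on the left. On the right their coefficients are $ne_{\mp1}\alpha_{\pm n}$, so $\alpha_{\pm n}=0$. If $n=2$, the frequencies $3$ and $1$ give $e_2\alpha_{\pm1}=e_{\pm1}\alpha_2=0$. Then $A_1=0$, and \eqref{eq:collision} forces $A_2=0$. Both cases contradict the choice of $n$. Hence $Q_1=0$.

\subsection{Higher-order terms}

Suppose that $Q\ne0$, and let $n\ge2$ be the smallest particle number on which $Q$ does not vanish. On that sector $Q=Q_n$. Its matrix elements $Q(Z,Z')$ between $n$-point configurations therefore vanish unless $Z\cup Z'$ has diameter below a fixed bound.

Among the pairs with $Q(Z,Z')\ne0$, choose one for which the diameter $R$ of $Z$ is largest. Keeping $Z'$ and $R$ fixed, choose $Z$ with $\max Z$ largest. Let $Z^+$ be obtained from $Z$ by moving its rightmost particle two sites to the right. Since $Z^+$ has diameter $R+2$, we have $(QH)(Z^+,Z')=0$.

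The term $B_x^*B_x$ moves two particles within three consecutive sites, so it changes the diameter by at most one. Hence $H$ can lower the diameter of $Z^+$ to $R$ only by moving an extreme particle two sites inward. Moving the leftmost particle produces a configuration of diameter at least $R$ whose maximum is $\max Z+2$. By our choices, this configuration does not contribute to $(HQ)(Z^+,Z')$. We are left with
\[
(HQ)(Z^+,Z')=\pm\frac W4\,Q(Z,Z')\ne0 .
\]
This contradicts $[H,Q]=0$, and completes the proof. \qed

\section{Two estimates for Gibbs states of chains}\label{app:gibbs}

\begin{proof}[Proof of (E1)]
Let $A$ be supported in an interval of length $\ell$. Then $\cL A$ is a sum of at most $\ell$ commutators supported in that interval and at most $2r$ commutators supported in intervals of length $\ell+r$. By induction, $\|\cL^nA\|\le(2\|h\|)^nb_n(\ell)\|A\|$, where
\[
b_0=1,\qquad b_{n+1}(\ell)=\ell\,b_n(\ell)+2r\,b_n(\ell+r).
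\]
The generating function $\sum_nb_n(\ell)s^n/n!=\exp(\ell s+2(e^{rs}-1))$ is entire. The same count applies in finite volume.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
Let $\Lambda$ be a large interval. Set $K=\beta H_\Lambda-\nu N_\Lambda$ and $K^0=K-\beta w_{x'}$, with $w_{x'}$ as in the proof of Lemma \ref{lem:jacobi}. The operator $\Gamma(s)=e^{sK^0}e^{-sK}$ satisfies
\[
\Gamma'(s)=-\beta\,\Gamma(s)\,e^{sK}w_{x'}e^{-sK}.
\]
By (E1) and Gronwall's inequality, $\Gamma=\Gamma(1/2)$ and its inverse are bounded uniformly in $\Lambda$ and $x'$. Since $e^{-K}=e^{-K^0/2}\Gamma\Gamma^*e^{-K^0/2}$, the Gibbs states of $K$ and $K^0$ are bounded by constant multiples of each other.

Let $\omega^0$ be a limit point of the Gibbs states of $K^0$. Then $C^{-1}\omega\le\omega^0\le C\omega$, and $\omega^0$ is a product of gauge invariant states on $(-\infty,x')$ and $[x',\infty)$. For local $A\in\cA_{(-\infty,x')}$ and $B\in\cA_{[x',\infty)}$, define
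\[
\mathbb E(AB)=A\,\omega^0(B).
\]
This map preserves charge. It is the orthogonal projection onto the elements supported in $(-\infty,x')$ for the inner product built from $\omega^0$. The norms built from $\omega^0$ and $\omega$ are equivalent. Thus $\mathbb E$ extends to a projection of $\cH$ onto $\cH_{(-\infty,x')}$, with norm bounded independently of $x'$. It maps $\cH_{[x,\infty)}$ into $\cH_{[x,x')}$. Hence, for $\psi\in\cH_{[x,\infty)}$,
\[
\dist(\psi,\cH_{[x,x')})\le\|\psi-\mathbb E\psi\|_2\le(1+\|\mathbb E\|)\dist(\psi,\cH_{(-\infty,x')}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D.\ Ampelogiannis, B.\ Doyon, \emph{Long-time dynamics in quantum spin lattices: ergodicity and hydrodynamic projections at all frequencies and wavelengths}, arXiv:2112.12747.

\bibitem{Araki} H.\ Araki, \emph{Gibbs states of a one dimensional quantum lattice}, Comm.\ Math.\ Phys.\ \textbf{14} (1969), 120--157.

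\bibitem{AE} J.\ E.\ Avron, A.\ Elgart, \emph{Adiabatic theorem without a gap condition}, Comm.\ Math.\ Phys.\ \textbf{203} (1999), 445--463.

\bibitem{RMP} B.\ Bertini, F.\ Heidrich-Meisner, C.\ Karrasch, T.\ Prosen, R.\ Steinigeweg, M.\ \v Znidari\v c, \emph{Finite-temperature transport in one-dimensional quantum lattice models}, Rev.\ Mod.\ Phys.\ \textbf{93} (2021), 025003.

\bibitem{BR} O.\ Bratteli, D.\ W.\ Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, second edition, Springer, Berlin, 1997.

\bibitem{CZP} H.\ Castella, X.\ Zotos, P.\ Prelov\v sek, \emph{Integrability and ideal conductance at finite temperatures}, Phys.\ Rev.\ Lett.\ \textbf{74} (1995), 972--975.

\bibitem{Doyon} B.\ Doyon, \emph{Diffusion and superdiffusion from hydrodynamic projections}, J.\ Stat.\ Phys.\ \textbf{186} (2022), 25.

\bibitem{DWP} D.\ H.\ Dunlap, H.-L.\ Wu, P.\ W.\ Phillips, \emph{Absence of localization in a random-dimer model}, Phys.\ Rev.\ Lett.\ \textbf{65} (1990), 88--91.

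\bibitem{DLS} F.\ J.\ Dyson, E.\ H.\ Lieb, B.\ Simon, \emph{Phase transitions in quantum spin systems with isotropic and nonisotropic interactions}, J.\ Stat.\ Phys.\ \textbf{18} (1978), 335--383.

\bibitem{Emery} V.\ J.\ Emery, \emph{Theory of high-$T_c$ superconductivity in oxides}, Phys.\ Rev.\ Lett.\ \textbf{58} (1987), 2794--2797.

\bibitem{HWRF} S.\ Huang, Y.-P.\ Wang, J.\ Ren, C.\ Fang, \emph{Superdiffusive transport protected by topology and symmetry in all dimensions}, arXiv:2511.09629.

\bibitem{JSS} S.\ Jitomirskaya, H.\ Schulz-Baldes, G.\ Stolz, \emph{Delocalization in random polymer models}, Comm.\ Math.\ Phys.\ \textbf{233} (2003), 27--48.

\bibitem{KRPS} C.\ W.\ von Keyserlingk, T.\ Rakovszky, F.\ Pollmann, S.\ L.\ Sondhi, \emph{Operator hydrodynamics, OTOCs, and entanglement growth in systems without conservation laws}, Phys.\ Rev.\ X \textbf{8} (2018), 021013.

\bibitem{Mazur} P.\ Mazur, \emph{Non-ergodicity of phase functions in certain systems}, Physica \textbf{43} (1969), 533--545.

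\bibitem{NSY} B.\ Nachtergaele, R.\ Sims, A.\ Young, \emph{Lieb--Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems}, Contemp.\ Math.\ \textbf{717} (2018), 93--115.

\bibitem{NVH} A.\ Nahum, S.\ Vijay, J.\ Haah, \emph{Operator spreading in random unitary circuits}, Phys.\ Rev.\ X \textbf{8} (2018), 021014.

\bibitem{NRT} H.\ Narnhofer, M.\ Requardt, W.\ Thirring, \emph{Quasiparticles at finite temperatures}, Comm.\ Math.\ Phys.\ \textbf{92} (1983), 247--268.

\bibitem{Prosen} T.\ Prosen, \emph{Lower bounds on high-temperature diffusion constants from quadratically extensive almost-conserved operators}, Phys.\ Rev.\ E \textbf{89} (2014), 012142.

\bibitem{SDKH} R.\ Sharipov, U.\ Duh, S.\ W.\ P.\ Kim, F.\ H\"ubner, \emph{Kardar--Parisi--Zhang superdiffusion in chaotic quantum circuits}, arXiv:2610.07143.

\bibitem{Shiraishi} N.\ Shiraishi, \emph{Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field}, Europhys.\ Lett.\ \textbf{128} (2019), 17002.

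\bibitem{Takasan} K.\ Takasan, \emph{Microscopic proof of spin transport and crossover exponents in the XXZ chain at infinite temperature}, arXiv:2612.51189.

\bibitem{WRGV} Y.-P.\ Wang, J.\ Ren, S.\ Gopalakrishnan, R.\ Vasseur, \emph{Superdiffusive transport in chaotic quantum systems with nodal interactions}, Phys.\ Rev.\ Lett.\ \textbf{135} (2025), 166303; arXiv:2501.08381.

\bibitem{ZS} V.\ E.\ Zakharov, E.\ I.\ Schulman, \emph{On additional motion invariants of classical Hamiltonian wave systems}, Physica D \textbf{29} (1988), 283--320.

\end{thebibliography}
\end{document}
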